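# Coherent Tunneling of Arbitrary Order and the Parity Lifetime in Superconducting SET Transistors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Below the threshold for three-electron tunneling, a voltage-biased superconducting island can still acquire an odd electron through coherent processes of higher order. We study these processes to all orders. The $N$-electron process sets in at $eV=2E/N$, where $E$ is the energy of the odd state. For junctions with many channels we obtain its threshold rate for every odd $N$. We then sum all orders at low voltage. For weak junctions with $M$ channels each, the rate obeys $\ln\Gamma\simeq-(4/M)(E/eV)^2$. The coefficient is fixed by the Pauli principle and does not depend on the conductances. We derive it from matching upper and lower bounds.

## I. Introduction

A small superconducting island favors an even number of electrons [1,2]. The lowest odd state lies above the even ground state by an energy $E$, the sum of the gap and a charging energy. In a symmetrically biased normal-superconducting-normal (NSN) transistor at zero temperature, single-electron tunneling can reach this state only if $eV>2E$. Andreev reflection carries current at lower voltages [3], but it conserves the parity.

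Siewert, Schön and Zaikin [4] showed that an Andreev reflection in one junction, combined coherently with single-electron tunneling in the other, changes the parity already at $eV>2E/3$. They estimated the amplitude of this process and also discussed two-electron cotunneling [4,5]. Averin and Pekola [6] later found the complete third-order amplitude. The process has since been analyzed for single-level turnstiles [7], and a related one has been observed in fully superconducting transistors [8]. As far as we know, the theory of these parity-changing processes stops at third order. It therefore gives the even state an infinite lifetime for $eV<2E/3$.

The excitation of a detector above the bias by two or three electrons is known from noise detection and light emission [9–11]. Multiple thresholds also occur in the nonequilibrium Fermi-edge problem [12], and the Pauli principle is known to suppress multi-electron events at short times [13]. We have not found the limit of large order in this literature.

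Here we treat all orders. After setting up the amplitudes (Section II), we obtain the thresholds and threshold rates (Section III). The complete two-electron cotunneling amplitude follows in Section IV. Our main result is the low-voltage law

$$
\ln\frac{\hbar\Gamma}{E}=-\frac4M\left(\frac{E}{eV}\right)^2[1+o(1)] \tag{1}
$$

for the total rate $\Gamma$ of transitions from the even to the odd state. Counting powers of the conductance would give an exponent linear in $1/V$, as would an effective temperature proportional to $V$. The rate is far smaller than either estimate. Section V states the conditions for (1) and proves the upper bound, and Section VI proves the lower bound. Section VII discusses the range of validity.

## II. Tunneling amplitudes

We set $\hbar=1$ and work at zero temperature. The leads have chemical potentials $\pm U$, with $U=eV/2$. The island is a BCS superconductor with gap $\Delta$. With $q$ excess electrons its charging energy is $E_q=E_C[(q-n_g)^2-n_g^2]$, where $n_g$ is the gate charge in units of $e$. Each junction $j=L,R$ has $M$ channels $\alpha$, and

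$$
H_T=\sum_{\alpha\sigma}t_\alpha e^{i\phi}d^\dagger_{\alpha\sigma}c_{\alpha\sigma}+\text{h.c.}
$$

Here $e^{i\phi}$ raises $q$ by one. The island and lead fields $d$ and $c$ have unit normal density of states. The normal and Andreev conductances of junction $j$, in units of $e^2/\hbar$, are $g_j=4\pi\sum t_\alpha^2$ and $g_j^A=8\pi^3\sum t_\alpha^4$.

As in Ref. [6], different channels do not mix inside the island. This leaves out elastic single-electron cotunneling. The island band is finite, and lead states of energy $\xi$ carry a weight $e^{-|\xi|/D}$. Both cutoffs are large, and we drop them in the explicit formulas of Sections III and IV.

We consider the parameter range

$$
0<n_g<1,\qquad 0<E\equiv\Delta+E_1<\min(E_2,\,2\Delta). \tag{2}
$$

In this range every island state other than the even ground state has an energy of at least $E$.

A lead, a channel and a spin direction define a *species*, so there are $4M$ species. We call a vertex *forward* if it removes an electron from the left lead or adds one to the right lead. Each lead excitation is labeled by the energy $u$ released in creating it. Forward excitations have $u\le U$ and backward ones have $u\le-U$.

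A final state contains $N$ lead excitations and an island with $q=\pm1$ and one quasiparticle. Let $E_f\ge E$ be the energy of this island state. The rate is

$$
\Gamma=2\pi\sum_f|A|^2\,\delta\Big(E_f-\sum_{i=1}^N u_i\Big),\qquad A=\sum_{n\ge N}A^{(n)},
$$

$$
A^{(n)}=\sum\pm\,t_{\alpha_1}\cdots t_{\alpha_n}\int\prod_{p=1}^{n-1}\frac1{\mathcal E_p-S_p-i\eta_p}. \tag{3}
$$

The sum in (3) runs over the sequences of $n$ vertices and their Wick contractions. The integral runs over the energies of internal lines. After $p$ vertices the island has energy $\mathcal E_p$, and $S_p$ is the sum of the $u$'s of the lead excitations present. We call $A^{(N)}$ the *lowest-order amplitude* of the final state. The terms with $n>N$ contain virtual lead excitations.

Intermediate states can be real, so a regulator is needed. We switch the tunneling on and off at a rate $\eta$ around the vertex that creates the outgoing quasiparticle. This gives $\eta_p=p\eta$ before that vertex and $\eta_p=(n-p)\eta$ after it.

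If all vertices are forward, the island contractions are anomalous. Each joins two vertices of opposite spin in one channel into an Andreev pair. The virtual quasiparticle of the pair has the weight

$$
d\mu(\epsilon)=\frac{\Delta\,d\epsilon}{\sqrt{\epsilon^2-\Delta^2}},\qquad h(x)\equiv\int\frac{d\mu(\epsilon)}{\epsilon+x}=\frac{\Delta\arccos(x/\Delta)}{\sqrt{\Delta^2-x^2}}.
$$

This contraction is symmetric in the two vertex times, and the vertices are bosonic. All time orderings of a given set of pairs therefore enter (3) with the same sign.

## III. Coherent $N$-electron tunneling

A final state with $q=1$ requires an odd number $N=2m+1$ of lead excitations. They release at most $NU$, so the threshold is

$$
eV_N=\frac{2E}{N}. \tag{4}
$$

Close to threshold all vertices are forward. There are $m_L=\lceil m/2\rceil$ Andreev pairs on the left and $m_R=\lfloor m/2\rfloor$ on the right. The single vertex is on the left for even $m$ and on the right for odd $m$. At threshold each denominator equals $-pU$ or is at least $U$. We can therefore drop $\eta$, and the amplitude is analytic in the small energies $\xi_i=U-u_i\ge0$.

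Let species $s$ contain $n_s$ excitations. The amplitude is antisymmetric within each species. Its leading term is a coefficient $\kappa$ times the product of the Vandermonde determinants $\mathcal V(\xi^s)$. The phase-space integral follows by Laplace transformation from

$$
\frac1{n!}\int_0^\infty d^n\xi\;\mathcal V(\xi)^2e^{-x\sum\xi_i}=x^{-n^2}\prod_{j<n}(j!)^2
$$

and from the density of states $\sqrt{\Delta/2(\epsilon-\Delta)}$ at the gap edge. With $W=NU-E$ and $Q=\sum_s n_s^2$, the rate is

$$
\Gamma_N=2\pi\sqrt{\frac{\pi\Delta}2}\;\frac{W^{Q-1/2}}{(Q-\frac12)!}\sum\kappa^2\prod_s\prod_{j<n_s}(j!)^2+O(W^{Q+1/2}). \tag{5}
$$

The sum runs over the occupation patterns with the smallest $Q$. In these patterns the excitations of each lead are spread evenly over its $2M$ species.

For $M=1$ we have $Q=(N^2+3)/4$, so the onset exponent is at least $(N^2+1)/4$. For many channels no species is occupied twice, and $Q=N$. In that limit

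$$
\Gamma_N\simeq g_j\sqrt{\frac{\pi\Delta}2}\;a_N^2\,\frac{W^{N-1/2}}{(N-\frac12)!}\prod_{l=L,R}\frac1{m_l!}\left(\frac{g_l^A}{8\pi^3}\right)^{m_l}, \tag{6}
$$

$$
a_N=\sum_{\text{orderings}}\int\prod_{i=1}^m d\mu(\epsilon_i)\prod_{p=1}^{N-1}\frac1{\mathcal E_p-pE/N}. \tag{7}
$$

Here $j$ is the junction of the single vertex, and the sum covers the $N!$ orderings of the labeled vertices. The energy $\mathcal E_p$ consists of the charging energy, the $\epsilon_i$ of all pairs begun but not completed, and $\Delta$ once the single vertex has occurred.

For $N=3$, with $x=E_1-E/3$, Eq. (7) gives

$$
a_3=\frac{E_C}{x}\left[\frac{h(-x)}{E_C-x}-\frac{h(x)}{E_C+x}\right].
$$

This is the threshold value of the amplitude of Ref. [6]. The exponent $5/2$ agrees with Ref. [4].

The terms of (7) have both signs, so we must check that they do not cancel. We do this by evaluating $a_N$ near the parity degeneracy, $E\to0$ at fixed $\Delta<E_C$.

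Two kinds of intermediate state have small denominators in this limit. The ground state can occur only at $p\equiv0\pmod4$, and it contributes $U^{-1}$. A state with $q=1$ and a single quasiparticle can occur only at odd $p$. That quasiparticle was created on the left if $p\equiv1$ and on the right if $p\equiv3\pmod 4$.

The first time a virtual quasiparticle is alone in such a state, it contributes

$$
h(E_1-pU)\simeq\pi\sqrt{\Delta/2(N-p)U}.
$$

If it is alone again later, or if the outgoing quasiparticle is alone, the state contributes $U^{-1}$ instead of $U^{-1/2}$. However, the quasiparticle must then be present throughout four adjacent steps. This excludes one ground state and one other single-quasiparticle state, a loss of $U^{-3/2}$. The leading orderings are therefore those with a ground state at every multiple of four and a new lone virtual quasiparticle at every odd $p<N$.

At $p\equiv2\pmod 4$ these orderings pass either through $q=2$ or through a state with two quasiparticles. The two paths together give

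$$
w=\frac1{E_2}+\frac1{2\Delta}=\frac{E_C}{2\Delta(E_C-\Delta)}.
$$

There are $2^mm_L!\,m_R!$ labelings of the vertices. Multiplying the factors, we find

$$
|a_N|\simeq\frac{m_L!}{\sqrt{m!}}\left(\frac{\pi^2\Delta}{U}\right)^{m/2}\frac{w^{m_L}}{(4U)^{m_R}},\qquad U=\frac EN\to0. \tag{8}
$$

The range (2) is convex in the variables $(\Delta,E,E_2)$, and $a_N$ is analytic there. By (8) it can vanish only on a set of measure zero. For many channels and generic parameters, every threshold (4) is thus present, with exponent exactly $N-\frac12$.

## IV. Two-electron cotunneling

The high-order processes at low voltage consist mainly of blocks of four vertices. Each block transfers a Cooper pair from left to right and restores the state of the island. We need its amplitude at zero energy in both the even and the odd state.

Let $y=n_g-q$, $e_\pm=E_C(1\mp2y)$ and $e'_\pm=4E_C(1\mp y)$. There are six sequences of two left and two right vertices, each with four spin orders. Their sum is $t_\alpha^2t_\beta^2J(y)$, with

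$$
\frac{J(y)}4=\frac{h(e_+)^2}{e'_+}+\frac{h(e_-)^2}{e'_-}+\iint\frac{d\mu(\epsilon)\,d\mu(\epsilon')}{\epsilon+\epsilon'}\left(\frac1{\epsilon+e_+}+\frac1{\epsilon'+e_-}\right)\left(\frac1{\epsilon'+e_+}+\frac1{\epsilon+e_-}\right). \tag{9}
$$

The phase space of the four lead excitations is $(2eV)^3/6$. For $eV\ll E$ the current in the even state is therefore

$$
I=\frac{e\,g_L^Ag_R^A}{12\pi^5}\,J(n_g)^2(eV)^3 .
$$

At $n_g=0$ the first two terms of (9) reproduce the dependence on $\Delta$ and $E_C$ found in Refs. [4,5]. The last term describes two reflections that overlap in time, and it is absent from that result.

The function $J$ is even. Each of its terms is an integral over a product of reciprocals of positive affine functions of $y$. Such products are convex, and the first two terms are strictly convex. Hence $J$ increases strictly with $|y|$. The amplitudes in the even and odd states, $J_e=J(n_g)$ and $J_o=J(1-n_g)$, thus satisfy

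$$
J_o\ne J_e\quad\text{for } n_g\ne\tfrac12 . \tag{10}
$$

The argument is unchanged by a cutoff in $d\mu$.

## V. Summation of all orders: upper bound

We now let $\nu=E/eV\to\infty$ at fixed $M$, $\Delta$, $E_C$, $n_g$ and cutoffs. We take $\eta=\gamma E_f$ with $\gamma=\nu^{-b}$, for any fixed $b\ge6$. We show the following.

*There is a constant $c$ such that, for $t\equiv\max t_\alpha\le\nu^{-c}$, the complete series (3) converges and*

$$
\Gamma\le\text{const}\cdot E\,e^{-4\nu^2/M}. \tag{11}
$$

*Suppose also that $n_g\ne\frac12$ and that $\ln(1/t_\alpha)=o(\nu)$ for all channels. Then (1) holds for the rate computed from the lowest-order amplitudes of all final states. It also holds for the complete rate, averaged over a common factor between $\frac12$ and $1$ multiplying all $t_\alpha$.*

From here on we use units with $E=1$, so that $U=1/2\nu$. We set

$$
a=\frac1{MU^2}=\frac{4\nu^2}M .
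$$

### A. The Pauli principle

Let $F(z_1,\dots,z_n)$ be antisymmetric, analytic and bounded by $F_0$ when all $z_i$ lie in a simply connected domain. Let $\zeta$ map the domain conformally onto the unit disc, and let $G$ be its Green function. Then

$$
|F|\le F_0\prod_i(1-|\zeta_i|^2)^{-1/2}\exp\Big[-\sum_{i<j}G(z_i,z_j)\Big]. \tag{12}
$$

To see this, write $F$ as a Cauchy integral in the variables $\zeta_i$ and antisymmetrize the kernel. The Schwarz inequality gives

$$
|F|^2\le F_0^2\det[(1-\zeta_i\bar\zeta_j)^{-1}],
$$

and evaluating this Cauchy determinant gives (12). For several species the factors multiply. In the right half-plane, $G(z,z')=\ln|(z+\bar z')/(z-z')|$.

Now take $n\le\nu^3$ energies $u_i\le U$ and points $z_j$ with $0\le\operatorname{Re}z_j\le H\le a$ and $|\operatorname{Im}z_j|\le1$. We claim that

$$
|\det e^{u_iz_j}|\le\nu^{O(n)}e^{U^2H^2/8}. \tag{13}
$$

The proof uses Dyson's Coulomb-gas picture and Onsager's smearing of charges [14].

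Columns with $\operatorname{Re}z_j<1$ have bounded entries. A Laplace expansion removes them at the cost of a factor $\nu^{O(n)}$. The remaining determinant equals $e^{U\sum z_j}\det e^{-(U-u_i)z_j}$, and the second factor is bounded by $n!$ in the right half-plane. By (12), it suffices to bound

$$
X=U\sum_j\operatorname{Re}z_j-\sum_{i<j}G(z_i,z_j).
$$

Spread each unit charge over the unit circle around $z_j$. Call the resulting distribution $\rho$, and write $\mathcal I(\rho)=\iint G\,d\rho\,d\rho$. Since $G$ is superharmonic, smearing does not increase the mutual energies. The self-energies are $\ln(2\operatorname{Re}z_j)$.

Compare $\rho$ with the following distribution on $[0,H]$, whose potential is $\Phi$:

$$
d\sigma=\frac U\pi\frac{x\,dx}{\sqrt{H^2-x^2}},\qquad \Phi(z)=U\operatorname{Re}\big(z-\sqrt{z^2-H^2}\big),\qquad \mathcal I(\sigma)=\frac{U^2H^2}4. \tag{14}
$$

On the segment, $\Phi=Ux$. On the circles, $|\Phi-U\operatorname{Re}z|\le U\sqrt{4H+4}=O(1)$. The positivity of $\mathcal I(\rho-\sigma)$ therefore gives

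$$
X\le\int\Phi\,d\rho-\tfrac12\mathcal I(\rho)+O(n\ln\nu)\le\tfrac12\mathcal I(\sigma)+O(n\ln\nu).
$$

This proves (13).

### B. Representation in complex time

Consider a term of order $n\le\nu^3$. Fix its sequence of vertices and its island contractions, but keep the sum over lead contractions. Write each denominator as

$$
\frac1{\mathcal E_p-S_p-i\eta_p}=\int_0^{i\infty}d\tau_p\,e^{-(\mathcal E_p-S_p-i\eta_p)\tau_p},\qquad \tau_p=z_p-z_{p+1}.
$$

By energy conservation the integrand is

$$
e^{-E_fz_n}\prod_{p<n}e^{-(\mathcal E_p-i\eta_p)\tau_p}\times(\text{lead lines}). \tag{15}
$$

It is invariant under a common shift of all the $z_p$.

An external line attached to vertex $p$ gives $e^{uz_p}$ times a band factor. An internal lead line joining vertices $p<p'$ splits into two parts. The zero-bias part is $\pm(D^{-1}+z_p-z_{p'})^{-1}$. The bias adds

$$
\int_0^Udv\,e^{-v/D}e^{v(z_F-z_B)},
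$$

where $z_F$ and $z_B$ belong to the forward and the backward vertex. This second part does not depend on the time order of the two vertices.

Fix the zero-bias lines and everything attached to the backward vertices. For each species, the sum over the ways of attaching the remaining lines to forward vertices is a determinant $\det e^{u_iz_j}$. Its energies are the external $u$'s and the internal $v$'s, and none exceeds $U$.

We now deform the contour. Call interval $p$ a *ground* interval if $\mathcal E_p=0$ and an *excited* interval otherwise. Interval $0$ is ground, and interval $n$ is excited with $\mathcal E_n=E_f$. Introduce parameters $\theta_1,\dots,\theta_{n-1}\ge0$, and set $\theta_0=\theta_n=\infty$.

For each level $0<y<a$, keep only the intervals with $\theta_p>y$. Let $p_-(y)$ be the last ground interval kept, and let $p_+(y)$ be the next interval kept. The latter is necessarily excited. With $|\cdot|$ denoting length, define

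$$
x_i=\big|\{y:\ p_-(y)<i\le p_+(y)\}\big|,\qquad x_{n+1}=0.
$$

These functions of $\theta$ are continuous and piecewise linear, and

$$
x_p-x_{p+1}=|\{y:p_+(y)=p\}|-|\{y:p_-(y)=p\}|.
$$

Two properties follow:

$$
|x_p-x_{p+1}|\le\theta_p,\qquad\sum_{p=1}^n\mathcal E_p(x_p-x_{p+1})=\int_0^a\mathcal E_{p_+(y)}\,dy\ge a. \tag{16}
$$

The new contour is

$$
\tau_p=x_p-x_{p+1}+i\big[\nu^{-6}\theta_p+\max(\theta_p-a,0)\big],
$$

and we fix the common shift so that $\operatorname{Re}z_i=x_i$.

The original contour is recovered by scaling the real parts to zero. During this scaling, $\tau_p$ stays zero on the face $\theta_p=0$. We also keep $\operatorname{Im}\tau_p\ge\nu^{-6}|\operatorname{Re}\tau_p|$, so no pole of a zero-bias line is crossed. The integrand decays at infinity. By Stokes' theorem the integral is unchanged.

### C. The estimate

On the new contour, (16) shows that the island factor in (15) is at most

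$$
e^{-a}\prod_pe^{-\gamma\max(\theta_p-a,0)}.
$$

Each zero-bias line is bounded by $2D\nu^6$. The factors attached to backward vertices by the other lines have modulus at most one.

To bound the determinants, cut the sequence of vertices into clusters at all intervals with $\theta_p\ge a$. For each $y$, the vertices with $p_-(y)<i\le p_+(y)$ lie in a single cluster. Let $H_C$ be the length of the set of levels belonging to cluster $C$. Then $\sum_CH_C=a$, and $x_i\le H_C$ within $C$.

The imaginary parts of the $z_i$ within a cluster differ by at most $\nu^{-6}na\le1$. A common imaginary part only multiplies rows by phases. We expand each determinant over the clusters and apply (13). Since $\sum_CH_C^2\le a^2$, the $4M$ determinants together are bounded by $\nu^{O(n)}e^{MU^2a^2/2}$.

All other factors are of size $\nu^{O(n)}$. They are the number of diagrams, the spectral weights, the Jacobian (at most $2^nn!$) and the $\theta$ integrals (at most $(a+1/\gamma)^{n-1}$). Finally, $MU^2a^2/2-a=-2\nu^2/M$. Hence, for some constant $c_0$,

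$$
|A^{(n)}|\le(\nu^{c_0}t)^n\,e^{-2\nu^2/M}\prod_{i=1}^Ne^{-|u_i|/2D},\qquad n\le\nu^3. \tag{17}
$$

For $n>\nu^3$ we use the real-time Dyson series. The field operators are bounded, and the time integrals give at most $(2/\gamma)^{n-1}/(n-1)!$. The external lines can be attached in at most $n!$ ways. Thus $|A^{(n)}|\le n(\text{const}\cdot t/\gamma)^n\prod_ie^{-|u_i|/2D}$.

Choose $c>\max(c_0,b)+1$. The terms (17) then form a decreasing geometric series, and the remainder is $O(\nu^{-\nu^3})$. Therefore

$$
|A|\le e^{-2\nu^2/M}\prod_ie^{-|u_i|/2D}. \tag{18}
$$

The same bound holds if all $t_\alpha$ are multiplied by a complex number of modulus at most $2$.

The sum over final states converges because of the band factors and the factor $1/N!$ for identical excitations. The BCS density of states is integrable over the finite island band. This proves (11).

## VI. Summation of all orders: lower bound

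The orderings in (3) have different signs, so no single one bounds the amplitude from below. We instead continue the amplitude analytically to zero energy, where it becomes an integral with a positive weight. We then show that it cannot be much smaller at physical energies.

### A. Choice of final states

Fix a small $\delta>0$ and put

$$
\ell=\left\lceil\frac{1+2\delta}{\pi MU}\right\rceil,\qquad k=M\ell,\qquad N=4k+1,\qquad b_i=U'\sqrt{1-\frac{i^2}{(\ell+1)^2}}.
$$

Give every species $\ell$ forward excitations with energies $b_0,\dots,b_{\ell-1}$. Give one left species a further excitation with energy $b_\ell$. Fix $U'$ so that the energies add up to $1$. Their sum is $\pi M\ell U'+O(U')$, so $U'\simeq U/(1+2\delta)$. The $b_i$ are at least of order $\nu^{-3/2}$, and their spacings are at least of order $\nu^{-3}$.

Let $K$ be the set of configurations $u$ with $\sum u_i=1$ whose energies lie within $r=\nu^{-6}$ of these values. For $u\in K$ and $1\le\lambda\le1+\delta$, the energies $\lambda u$ define an allowed final state with $E_f=\lambda$.

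Define

$$
B=\prod_{i<j<\ell}\left(\frac{b_i-b_j}{b_i+b_j}\right)^{4M}.
$$

The $b_i$ are distributed in proportion to the density (14), with $H=U'$. That density has energy $\pi^2/4$ times the square of its total charge. Passing from the Riemann sum to the integral, we obtain

$$
\ln B=-\frac{M\pi^2\ell^2}2+o(\nu^2)=-\frac{2(1+2\delta)^2}M\nu^2+o(\nu^2). \tag{19}
$$

For fixed $u\in K$, let $f(\lambda)=\lambda^kA^{(N)}(\lambda u)$. We omit from $f$ the factors $t_\alpha$, the band factors and the coherence factor of the outgoing quasiparticle. With $S_p$ now the partial sums of the $u_i$ and $\bar S_p=\sum_{i>p}u_i$, the denominators are

$$
\mathcal E_p-\lambda(S_p+ip\gamma),\qquad\qquad\mathcal E'_p+\lambda\big(\bar S_p-i(N-p)\gamma\big). \tag{20}
$$

The first form applies before the outgoing quasiparticle is created, and the second after. The quantity $\mathcal E'_p=\mathcal E_p-E_f$ does not depend on $\lambda$. By (2), it is either zero or bounded below by a positive constant. Equation (20) defines $f$ for complex $\lambda$.

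### B. The value at $\lambda=0$

At most $k$ of the denominators (20) vanish at $\lambda=0$. Exactly $k$ vanish when the sequence consists of $k$ cotunneling blocks, with the single vertex lying outside all of them. Blocks before this vertex have amplitude $J_e$, and blocks after it have amplitude $J_o$.

Let $\Omega$ be the sum of the four energies of a block. Summing over the orders of the blocks on one side turns the product of reciprocal partial sums into a product over single blocks. Each block can lie on either side, so it contributes

$$
\frac{J_o}{\Omega-4i\gamma}-\frac{J_e}{\Omega+4i\gamma}=\int_0^\infty ds\,\chi(s)e^{-\Omega s},\qquad\chi(s)=J_oe^{4i\gamma s}-J_ee^{-4i\gamma s}.
$$

Summing over the allocation of the energies to the blocks gives

$$
f(0)=\pm\frac1{k!}\int d^ks\,\prod_{j=1}^k\chi(s_j)\;P(s),\qquad P=\sum\ \prod_{\text{species}}\det e^{-u_is_j}. \tag{21}
$$

The sum assigns a left and a right channel to each block. The determinant of the species with the extra excitation has an additional column with $s=0$.

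For ordered $u_i$, such a determinant has the sign of $\mathcal V(s)$, up to a fixed factor. The two spin species of a channel contain the same $s_j$. All terms of $P$ therefore have the same sign, which we take to be positive.

By (10), $\chi(0)\ne0$. If all $s_j\le\nu^4$, then $\prod_j\chi(s_j)=\chi(0)^k[1+O(1/\nu)]$. The remaining region contributes at most $e^{-\text{const}\cdot\nu^{5/2}}$, which is negligible compared with $B$. It is thus enough to bound $\int P$ from below. We keep one term, in which the same $\ell$ blocks use channel number $\alpha$ in both junctions, for each $\alpha=1,\dots,M$.

The Harish-Chandra–Itzykson–Zuber formula [15] expresses $\det e^{-u_is_j}$ as a constant times $\mathcal V(u)\mathcal V(s)$ times the unitary average of $\exp(-\sum u_is_j|W_{ij}|^2)$. For $s_j\ge0$ this average decreases with each $u_i$. Hence, for $u\in K$,

$$
|\det e^{-u_is_j}|\ge\tfrac12e^{-r\sum s_j}|d(s)|,\qquad d(s)=\det\big(e^{-b_is_j}\big)_{\ell\times\ell}.
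$$

In the determinant with the extra column, subtract consecutive rows. Up to sign, it becomes $\prod_js_j$ times the integral of $\det e^{-v_is_j}$ over all $v$ that interlace the $u$'s. Restricting to $u_i-r<v_i<u_i$ and $s_j\ge1$ gives the same lower bound, multiplied by $r^\ell$.

It remains to estimate the integral of $d^4$. The Schwarz inequality and the Cauchy determinant give

$$
\int_{s_j\ge1}d^4e^{-4r\sum s_j}\ge(2r)^\ell\left[\int_{s_j\ge1}d^2e^{-3r\sum s_j}\right]^2\ge\nu^{-O(\nu)}\left[\det\frac1{b_i+b_j+3r}\right]^2\ge\nu^{-O(\nu)}B^{1/M}.
$$

There are $M$ such factors, so

$$
|f(0)|\ge\nu^{-O(\nu)}B. \tag{22}
$$

### C. Continuation to physical energies

Consider the subharmonic function $\varphi(\lambda)=\nu^{-2}\ln|f(\lambda)/B|$. By (22), $\varphi(0)\ge-o(1)$. We need three upper bounds, all uniform in $u\in K$. The constants $C$ below do not depend on $\nu$.

(i) *For small $|\lambda|$, $\varphi\le C|\lambda|^2+o(1)$.* Let the $u_i$ vary independently in the half-disc $\operatorname{Re}u>r$, $|u-r|<R$. Take $R=c_1/[N\max(|\lambda|,1/\nu)]$ with a small constant $c_1$. The denominators with nonzero $\mathcal E_p$ or $\mathcal E'_p$ are then bounded away from zero. The others are at least $|\lambda|r$ in modulus. Hence $f$ is analytic, antisymmetric and bounded by $\nu^{O(\nu)}$.

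For real points $u,v$ measured from the center, the Green function of the half-disc is that of the half-plane minus $\ln[(R^2+uv)/(R^2-uv)]$. Equation (12) therefore gives

$$
|f|\le\nu^{O(\nu)}B\,e^{O(N^2U^2/R^2)},
$$

which is the stated bound.

(ii) *In the disc $\mathcal D=\{\lambda:|\lambda-\frac12|\le\frac12\}$, $\varphi\le o(1)$.* In this disc $\operatorname{Re}(1/\lambda)\ge1$. Using $\sum u_i=1$, rewrite the first form in (20), for $\mathcal E_p\ge1$, as

$$
\lambda\big(\mathcal E_p/\lambda-1+\bar S_p-ip\gamma\big).
$$

In this form every denominator is at least $|\lambda|r$ in modulus for arbitrary $u_i$ with $\operatorname{Re}u_i>r$. For $|\lambda|\ge1/\nu$, Eq. (12) in this half-plane gives $|f|\le\nu^{O(\nu)}B$. Smaller values of $|\lambda|$ are covered by (i).

(iii) *In the half-disc $|\lambda-1|\le\delta$, $\operatorname{Im}\lambda\ge0$, $\varphi\le C$.* Here every denominator (20) is at least $\frac12\min(\gamma,r)$ in modulus. Thus $|f|\le\nu^{O(\nu)}$, and (19) gives the bound.

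We now show that, for large $\nu$, $\varphi>-\delta$ on a subset of $[1,1+\delta]$ of length at least $1/\nu$. Suppose this fails. We use the fact that a subharmonic function lies below the harmonic function with the same boundary values [16].

First apply this in the half-disc of (iii). Consider the upper arc of $\partial\mathcal D$ at distances between $\varepsilon$ and $2\varepsilon$ from $\lambda=1$, with $\varepsilon\ll\delta$. Seen from this arc, the segment $[1,1+\delta]$ has harmonic measure at least $1/3$. The semicircle has harmonic measure $O(\varepsilon/\delta)$, and the exceptional subset has measure $o(1)$. On $[1-\delta,1]$ we have (ii). For a sufficiently small $\varepsilon$, independent of $\nu$, it follows that $\varphi\le-\delta/4$ on the arc.

Next use the Poisson formula in $\mathcal D$ together with (ii). It gives

$$
\varphi(\lambda)\le-c_2(\operatorname{Re}\lambda-|\lambda|^2)+o(1)\qquad\text{in }\mathcal D,
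$$

with a constant $c_2>0$.

Finally, average $\varphi$ over a small circle $|\lambda|=\lambda_0$, using (i) outside $\mathcal D$:

$$
\varphi(0)\le-c_2\lambda_0/\pi+C\lambda_0^2+o(1).
$$

For a small fixed $\lambda_0$ the right side is negative and stays away from zero. This contradicts (22).

### D. The rate

We have found a set of final states $\lambda u$, of volume $\nu^{-O(\nu)}$, on which $|f|\ge Be^{-\delta\nu^2}$. The $N$ factors $t_\alpha$ cost only $e^{-o(\nu^2)}$, because $N=O(\nu)$ and $\ln(1/t_\alpha)=o(\nu)$. The band factors are bounded below. The density of states is at least one, and the squared coherence factors of the two quasiparticle branches add up to one. By (19), the lowest-order amplitudes give

$$
\ln\Gamma\ge-\left[\frac{4(1+2\delta)^2}M+2\delta\right]\nu^2-o(\nu^2).
$$

Since $\delta$ is arbitrary, this bound and (17) prove (1) for the lowest-order amplitudes.

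For the complete amplitude, multiply all $t_\alpha$ by $y$. The function $y^{-N}A(y)$ is analytic for $|y|\le2$. By (18) it is bounded there by $e^{-2\nu^2/M}$. At $y=0$ it equals $A^{(N)}$, whose modulus on our set of final states is at least $e^{-(2/M+C\delta)\nu^2}$.

Any subset of $[\frac12,1]$ of length $\frac14$ has harmonic measure at least some $\omega_0>0$, seen from the center of this disc [16]. On such a subset the function cannot stay below $e^{-(2/M+2C\delta/\omega_0)\nu^2}$, for its value at $y=0$ would then be too small. It therefore exceeds this value on at least half of the interval. Averaging over $y$ and letting $\delta\to0$ completes the proof of (1).

## VII. Discussion

The three-electron process of Refs. [4,6] belongs to an infinite sequence of processes that change the parity of the island. Two regimes emerge.

a) At moderate order the rate shows the thresholds $eV=2E/N$. For many channels the onsets are given by (6) and (7), and near the parity degeneracy the amplitudes take the closed form (8). For the parameters used in Ref. [4], $E_C=99\,\mu$eV and $\Delta=245\,\mu$eV, and for small $n_g$, the third-, fifth- and seventh-order thresholds lie at about $229$, $138$ and $98\,\mu$V.

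b) At high order many electrons must pass through the same channel, and the Pauli principle controls the rate. The result is the Gaussian law (1). The processes that attain it have $N\simeq8E/\pi eV$, which is $4/\pi$ times the smallest order allowed by energy conservation. Written as a Boltzmann factor, (1) corresponds to $k_BT=M(eV)^2/4E$.

The results have the following limits.

- The law (1) is asymptotic. It is proved for $\ln(1/t_\alpha)\ll E/eV\le t^{-1/c}$, with a constant $c$ that we have not optimized. At fixed conductance, (17) and Section VI give the same law for the lowest-order amplitudes summed up to $N=\nu^{3/2}$. We have not controlled the complete series in that limit, where $E$ should be renormalized.
- The Gaussian regime concerns contacts with few channels. In oxide junctions with $M\sim10^3$ the relevant results are those of Section III.
- At $n_g=\frac12$ we have only the upper bound. For few channels we have not shown that the coefficient in (5) is nonzero at every $N$.
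- Thermal excitations, stray radiation and subgap states are absent from the model. Equation (1) describes the parity lifetime that remains when these are removed.
- Our results do not explain the ridges in the current discussed in Ref. [4].
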